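\documentclass{article}
\usepackage{amsmath, amssymb}
\def\PP{{\bf P}}
\def\EE{{\sf E}}
\def\dist{{\rm dist}}
\def\eps{\epsilon}
\def\ra{\rightarrow}
\def\vladut{Vl\u{a}du\c{t}}

\begin{document}

\centerline{\large No better nonlinear codes from higher multiplicities}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace*{4ex}

\begin{quote}
{\bf Abstract.}
Over a field of square order~$q$, Elkies constructed nonlinear codes with
$R+\delta\geq 1-(\sqrt q-1)^{-1}+\log_q(1+q^{-3})-o(1)$, and asked whether
zeros of higher multiplicity can be made to give more. We answer in the
negative. For large~$q$, and $\delta$ not too near $0$ or~$1$, his bound is
exactly the best designed rate obtainable by reading each letter from the
expansion of a function at one place. The curve, the degrees of the places,
the orders of the expansions and the rule that selects the functions are all
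arbitrary.
\end{quote}

\vspace*{3ex}

{\large\bf 1. Introduction.}

{\bf 1.1 Review: from Goppa to Elkies.}
Let $k$ be a field with $q$ elements. A code in $k^N$ has rate~$R$ and
relative distance~$\delta$ if it has $q^{RN}$ words, any two at Hamming
distance at least $\delta N$. Throughout we write
$$
\gamma=\frac1{\sqrt q-1},\qquad e_q=\log_q(1+q^{-3}),\qquad
\theta=1-\delta,\qquad L=\ln q .
$$
A curve over~$k$ with $N\ra\infty$ rational points has genus
$g\geq(\gamma-o(1))N$ \cite{DV}, and for square~$q$ modular curves give
equality \cite{Ih,TVZ}. On these curves Goppa's codes~\cite{Go} reach the
Tsfasman-\vladut-Zink bound
\begin{equation}\label{TVZ}
R+\delta\geq 1-\gamma-o(1).
\end{equation}
Xing~\cite{X} passed this bound with nonlinear codes. He keeps only functions
whose first few Taylor coefficients nearly agree, takes the next coefficient
as the letter, and counts zeros with multiplicity. Elkies~\cite{E2} applied
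this idea to his codes from rational functions~\cite{E1}, and obtained
\begin{equation}\label{Elk}
R+\delta\geq 1-\gamma+e_q-o(1).
\end{equation}
Niederreiter and \"Ozbudak~\cite{NO1} obtained the same gain~$e_q$ over
Goppa's bound for every~$q$, and Stichtenoth and Xing~\cite{SX} found a
simpler proof. This is the bound recorded for general~$\delta$ in the survey
\cite[Thm.~43]{CR}. For certain $q$ and~$\delta$ one does better by a careful
choice of divisor class; see \cite{Vl,NO2}, and also \cite{Mah,YQ}.

Elkies's construction uses multiplicities only up to~$2$. His paper ends by
asking whether higher ones can be put to use.

{\bf 1.2 The limit of the method.}
The proofs of (\ref{TVZ}) and (\ref{Elk}) follow one pattern. One selects
functions by their expansions at finitely many places, and reads a word from
the same expansions. The number of words is estimated by a volume. The
distance comes from a linear inequality between the number of agreeing letters
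and the total multiplicity. We call such a construction a {\em recipe}, and
the parameters it promises its {\em designed}\/ parameters (\S2.1). We find
their optimum.

\begin{itemize}
\item Suppose each letter is read at its own rational point, and no other
places are used. For $q\geq25$ and $2/\sqrt q\leq\delta\leq1-1/q$, the
designed size is at most
$$
q^{(1-\delta)N-g}\,(1+q^{-3})^N .
$$
There is no error term, and equality is attained on every curve (Theorem~1).
This answers Elkies's question.

\item Now allow places of any degree, each carrying any number of letters.
Such recipes need not use many rational points, so one might hope to save part
of the term~$\gamma$. But if $\min(\delta,1-\delta)\geq80\gamma L$, then on
all curves
\begin{equation}\label{main}
R+\delta\leq 1-\gamma+e_q+o(1)
\end{equation}
(Theorem~2). For square~$q$ this matches (\ref{Elk}).

\item If every letter may depend on all of $O(N)$ places, the gain over
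(\ref{TVZ}) is still only $O(q^{-1}\log q)$ for fixed~$\delta$ (Theorem~3).

\item For fixed~$\delta$ and large~$q$, the bound (\ref{main}) survives if one
selects functions by frequencies at rational points and is then allowed to
delete close pairs (Theorem~4).
\end{itemize}

These theorems bound designed parameters. We construct no codes better
than~(\ref{Elk}), and we prove no upper bound for arbitrary codes. A
particular code may have more words, or a greater distance, than its recipe
promises.

The reason for the constant $1+q^{-3}$ is short. The projective line over a
local field is the boundary of a $(q+1)$-regular tree, and each admissible set
of expansions has a centre in that tree. Raising the multiplicities only moves
the centre. At any vertex there are $q+1$ directions and only $q$ letters, so
two directions share a letter, and one of the two must lose a factor~$q^2$.

We pass from one place to many by the induction familiar from the
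Pr\'ekopa-Leindler inequality and from Maurey's work~\cite{Mau}. The resulting
inequality (\ref{diam}) is a relative of the diametric theorem of Ahlswede and
Khachatrian~\cite{AK}. The positivity step in Proposition~2 is of Delsarte's
type, and \S5.2 uses the method of types~\cite{CK}.

Section~2 defines recipes, and Section~3 proves the inequalities. Section~4
deduces Theorems 1 and~2, and Section~5 treats the two extensions.

\vspace*{2ex}

{\large\bf 2. Recipes for codes}

{\bf 2.1 Definition.}
Let $C$ be a smooth, projective, geometrically irreducible curve of genus~$g$
over~$k$. For a place~$P$ put $|P|=q^{\deg P}$, let $K_P\supset O_P$ be the
completion of $k(C)$ and its integers, and let $\Omega_P=\PP^1(K_P)$. A
{\em disc of level}\/ $n\geq1$ is a fibre of $\Omega_P\ra\PP^1(O_P/P^n)$. We
give it volume $|P|^{-n}$, so that $\Omega_P$ has volume $1+|P|^{-1}$. Put
$$
\eps_P=\log_q(1+|P|^{-1}),\qquad \eps=\log_q(1+q^{-1})\leq\frac1{qL}.
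$$
Let $m_P(x,y)$ be the number of discs containing both $x$ and~$y$. For a
finite set~$S$ of places, let $\Omega=\prod_{P\in S}\Omega_P$, and define the
{\em contact}\/ of $x,y\in\Omega$ by
$$
m(x,y)=\sum_{P\in S}\deg P\cdot m_P(x_P,y_P).
$$
Let $D$ be a divisor of degree zero supported outside~$S$. A rational
section~$f$ of its line bundle defines a point of~$\Omega$, and $m_P(f,f')$ is
the multiplicity of~$P$ as a solution of $f=f'$. By the Proposition of
\cite[\S2.2]{E2}, distinct sections satisfy
\begin{equation}\label{prod}
m(f,f')\leq\deg f+\deg f'.
\end{equation}

A {\em recipe}\/ of length~$N$ consists of $C$, $S$, and two locally constant
maps
$$
\Phi:\Omega\ra k^N,\qquad h:\Omega\ra[-\infty,\infty).
$$
Its code is the set of words $\Phi(f)$ with $\deg f\leq h(f)$. Thus the value
$-\infty$ excludes an expansion. The recipe has {\em designed distance}
$d=\delta N$ if, for some {\em slope} $\lambda>0$,
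\begin{equation}\label{cert}
m(x,y)\geq h(x)+h(y)+\lambda\bigl(d-\dist(\Phi(x),\Phi(y))\bigr)
\qquad(x,y\in\Omega).
\end{equation}
By (\ref{prod}), distinct sections then give words at distance at least~$d$.
The {\em designed size}\/ and {\em designed rate}\/ are
\begin{equation}\label{size}
\Sigma=q^{-g}\int_\Omega q^{2h(x)}\,dx,\qquad R=N^{-1}\log_q\Sigma .
\end{equation}
When $S$ consists of $N$ rational points and $h$ is constant, $\Sigma$ is
Elkies's count $q^{2h-g}(1+1/q)^N$ of the sections of degree at most~$h$
\cite[Thm.~1]{E1}.

A recipe is {\em local}\/ if each of the $N$ letters is assigned to a place
$P\in S$ and depends only on~$x_P$. In a local recipe, a place with no letters
is {\em auxiliary}, and a rational point with exactly one letter is
{\em simple}. The recipe is {\em simple}\/ if all its places are simple or
auxiliary. No product structure is ever assumed for~$h$.

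{\bf 2.2 Examples.}
Elkies takes $h$ constant on the expansions whose values lie in a Hamming
ball, and lets $\Phi$ read first derivatives. His distance estimate is
(\ref{cert}) with $\lambda=1$, and his count of words is (\ref{size}).

Goppa and Xing use global sections of a divisor~$D'$, for which (\ref{prod})
is replaced by $m(f,f')\leq\deg D'$. Take $h=\frac12\deg D'$ on the expansions
they admit, all of which are regular. Their distance estimates are again
(\ref{cert}) with $\lambda=1$, and (\ref{size}) is, up to a factor~$q$, the
count given by Riemann-Roch and averaging. These recipes are all simple.
Applying an inner code to the values at places of higher degree, as
in~\cite{XNL}, gives local recipes that are not simple.

The linear form of (\ref{cert}) costs nothing when functions are selected by
frequencies. Suppose $S$ is divided into many blocks of one shape, each read
by the same map. Let $h$ be constant on the $x$ whose blocks, truncated at a
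fixed order, occur with prescribed frequencies~$\mu$. The joint frequencies of
a pair $x,y$ form a coupling of $\mu$ with itself, and in the limit every
coupling occurs. The least contact compatible with a given amount of agreement
is therefore a convex function of that amount. Its supporting line at the
point where it crosses~$2h$ is an inequality~(\ref{cert}), and gives
asymptotically the best distance that follows from $m\leq2h$.

Finally, here is the extremal recipe, a projective form of that in~\cite{SX}.
Let $S$ consist of $N$ rational points. Let $\Phi(x)$ list the values of~$x$,
with $\infty$ replaced by~$0$, and let $\nu(x)$ be the number of replacements.
If $\Phi(x)$ and $\Phi(y)$ agree in $a$ letters, then
$m(x,y)\geq a-\nu(x)-\nu(y)$. So $h=\frac12(N-d)-\nu$ satisfies (\ref{cert})
with $\lambda=1$, and
\begin{equation}\label{ext}
\Sigma=q^{N-d-g}(1+q^{-3})^N .
\end{equation}

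{\bf 2.3 Normalization.}
Let $a(x,y)$ be the number of letters in which $\Phi(x)$ and $\Phi(y)$ agree.
Call a locally constant $\phi:\Omega\ra[0,\infty)$ {\em admissible with slope}
$\lambda\geq0$ if
\begin{equation}\label{adm}
\phi(x)\phi(y)\leq q^{2m(x,y)-2\lambda a(x,y)}\qquad(x,y\in\Omega).
\end{equation}
It is then admissible with every smaller slope. Condition (\ref{cert}) says
that $\phi=q^{2h-\lambda\theta N}$ is admissible with slope~$\lambda$. With
$Z=\int\phi$ we have
\begin{equation}\label{gain}
\log_q\Sigma=\theta N-g+\Gamma,\qquad
\Gamma:=\log_qZ+(\lambda-1)\theta N .
\end{equation}
So $\Gamma$ is the gain over Goppa's estimate, and we must bound it.

\vspace*{2ex}

{\large\bf 3. Inequalities on a product of trees}

{\bf 3.1 Centres.}
In \S3.1 and \S3.2 we work at one place~$P$, drop it from the notation, and
put $Q=|P|$. The discs, together with a root~$o$, are the vertices of a
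$(Q+1)$-regular tree with boundary~$\Omega$. Give the edges length~$1$. For
any point~$p$ of the tree, let $m_p(x,y)$ be the distance from~$p$ to the line
joining $x$ and~$y$, and let $b_p(x)=\lim_{v\ra x}(|ov|-|pv|)$. Then $m=m_o$,
and
\begin{equation}\label{bus}
2m(x,y)=2m_p(x,y)+b_p(x)+b_p(y).
\end{equation}
If $p$ is a vertex, then $Q^{b_p}dx$ is the volume obtained by taking $p$ as
the root. So we may {\em move the root}\/ to~$p$: replacing $m$, $dx$ and each
function~$F$ by $m_p$, $Q^{b_p}dx$ and $FQ^{-b_p}$ changes neither $\int F$
nor $F(x)G(y)Q^{-2m(x,y)}$.

If $p$ lies at distance $s\leq1$ from~$o$ on the edge to a disc~$B_0$, then
$b_p=s$ on~$B_0$ and $b_p=-s$ elsewhere. Thus
$\int Q^{b_p}=Q^{s-1}+Q^{-s}\leq1+Q^{-1}$, and by moving the root we get the
same bound for every~$p$.

{\bf Lemma 1.}
{\em Let $F,G\geq0$ be locally constant and not identically zero, with
$F(x)G(y)\leq Q^{2m(x,y)}$ for all $x,y$. Then there are a point~$p$ and a
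constant $c>0$ with $F\leq cQ^{b_p}$ and $G\leq c^{-1}Q^{b_p}$. In particular
$\int F\int G\leq(1+Q^{-1})^2$.}

{\em Proof.}
Let $r_F(p)=\max_x(\log_QF(x)-b_p(x))$, and define $r_G$ in the same way.
These functions are continuous. They tend to infinity with $|op|$: indeed $F$
is positive at two distinct points $x,x'$, and one of $b_p(x),b_p(x')$ is at
most $2m(x,x')-|op|$. Choose $p$ to minimize $r_F+r_G$.

Suppose all the maximizing points, for both $F$ and~$G$, lay in one direction
from~$p$. The functions being maximized take finitely many values, so a small
step in that direction would decrease both $r_F$ and~$r_G$. Hence some
maximizer~$x$ for~$F$ and some maximizer~$y$ for~$G$ lie in different
directions. Then $m_p(x,y)=0$, and (\ref{bus}) gives
$$
r_F(p)+r_G(p)=\log_QF(x)G(y)-2m(x,y)\leq0 .
$$
Take $c=Q^{r_F(p)}$.~~$\Box$

{\bf 3.2 One rational point and one letter.}
Now let $Q=q$, and let $a(x,y)\in\{0,1\}$ record agreement of a single letter.

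{\bf Proposition 1.}
{\em Let $q\geq9$, and let $F,G\geq0$ be locally constant with
$F(x)G(y)\leq q^{2m(x,y)-2\lambda a(x,y)}$. Put
$\zeta=(\int F\int G)^{1/2}$ and $\beta=q^{2-2\lambda}$.

(a) If $0\leq\lambda\leq1$, then $\zeta\leq1+q^{-1-2\lambda}$.

(b) If $\frac23\leq\beta\leq1$, then
$\zeta\leq1+q^{-3}-(1-\beta)\bigl(\frac12-\frac2q\bigr)$.}

{\em Proof.}
We may assume $\zeta>0$. Apply Lemma~1, rescale so that $c=1$, and move the
root to a vertex nearest~$p$. Then for some $t\in[1,\sqrt q]$ we have
$F,G\leq t$ on one disc~$B_0$ of level~$1$, and $F,G\leq1/t$ on the other~$q$.
We shall bound $\frac12\int(F+G)$, which is at least~$\zeta$, using
\begin{equation}\label{uv}
u+v\leq T+uv/T\qquad(0\leq u,v\leq T).
\end{equation}

(a) In each disc of level~$1$ choose a point maximizing $F+G$. Two of these
$q+1$ points, say $x$ and~$y$, have the same letter. So $F(x)G(y)$ and
$F(y)G(x)$ are at most $q^{-2\lambda}$. By (\ref{uv}), the sum of $F+G$ over
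$x$ and~$y$ is at most $2(1/t+tq^{-2\lambda})$ if neither lies in~$B_0$, and
at most $2(t+q^{-2\lambda}/t)$ otherwise. In both cases
$$
\zeta\leq\ell_\lambda(t):=\frac{(1+q^{-2\lambda})\,t+(q-1)/t}{q}.
$$
This is convex in~$t$, with $\ell_\lambda(1)=1+q^{-1-2\lambda}$ and
$\ell_\lambda(\sqrt q)\leq3/\sqrt q\leq1$.

(b) Here $\lambda\geq1$, so $\zeta\leq\ell_1(t)$. If $t\geq1/\beta$ this
suffices by convexity, because
$$
\ell_1(1/\beta)\leq1+q^{-3}-(1-\beta)(1-3/q),\qquad
\ell_1(\sqrt q)\leq2/\sqrt q\leq2/3 .
$$
So let $t<1/\beta$. Replace $F,G$ by $\min(F,1),\min(G,1)$. This lowers
$\frac12\int(F+G)$ by at most $(t-1)/q\leq3(1-\beta)/2q$.

In each disc of level~$1$ choose two {\em twins}: random points, each uniform
in that disc, lying in different discs of level~$2$. Sort the $2q+2$ points
into $q$ classes by their letters. For distinct $x,y$ in one class, $F(x)G(y)$
is at most $\beta$ if they are twins, and at most $\xi:=\beta q^{-2}$ if not.
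Arrange a class of size~$n$ in a cycle $y_1,\ldots,y_n$. When $n\geq4$ we can
do this with no twins adjacent. By (\ref{uv}),
$$
\sum_i(F+G)(y_i)\leq n+\sum_iF(y_i)G(y_{i+1})\leq n(1+\xi)+r_n,
$$
where
$$
r_1=1-\xi,\qquad r_2=2(\beta-\xi),\qquad r_3=\beta-\xi,\qquad
r_n=0\ \hbox{ otherwise}.
$$
Each $r_n$ is at most $2(\beta-\xi)$, since $\beta\geq2/3$. The sizes of the
$q$ classes add up to $2q+2$, so either some class has $n\geq4$ or two have
$n=3$. Hence the $r_n$ add up to at most $2(q-1)(\beta-\xi)$. Taking
expectations,
$$
\frac12\int(F+G)\leq\frac{2q+2+2(q-1)\beta+4\xi}{4q}
\leq1+q^{-3}-(1-\beta)\frac{q-1}{2q}.
$$
Restoring $3(1-\beta)/2q$ gives (b).~~$\Box$

{\bf 3.3 Many places.}
Using two functions rather than one lets us remove places one at a time.

{\bf Lemma 2.}
{\em Let $\phi$ be admissible with slope~$\lambda$, and let $P\in S$. Suppose
each letter depends either on $x_P$ alone or not on $x_P$ at all, and let
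$a_P$ count agreements among letters of the first kind. Suppose that
$\int F\int G\leq\zeta^2$ for all locally constant $F,G\geq0$ on~$\Omega_P$
with $F(x)G(y)\leq|P|^{2m_P(x,y)}q^{-2\lambda a_P(x,y)}$. Then
$\zeta^{-1}\int\phi\,dx_P$ is admissible with slope~$\lambda$ for the
remaining places and letters.}

{\em Proof.}
Fix values $x',y'$ of the other coordinates, with contact $m'<\infty$ and
agreement~$a'$. Apply the hypothesis to $F=\phi(\cdot,x')$ and
$G=q^{2\lambda a'-2m'}\phi(\cdot,y')$.~~$\Box$

At slope~$0$ the letters can be forgotten. So for any~$\Phi$ and any
admissible~$\phi$, Lemmas 1 and~2 give
\begin{equation}\label{diam}
\log_qZ\leq\sum_{P\in S}\eps_P .
\end{equation}
If $\phi$ has slope~$\lambda$, then the restriction of $q^{\lambda N}\phi$ to
each of the $q^N$ fibres of~$\Phi$ is admissible with slope~$0$. This gives
the Singleton-type bound
\begin{equation}\label{sing}
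\log_qZ\leq(1-\lambda)N+\sum_{P\in S}\eps_P .
\end{equation}
The last inequality shows that something is lost when there are fewer rational
points than letters.

{\bf Proposition 2.}
{\em Let $\Phi$ be arbitrary, and let $\phi$ be admissible with
slope~$\lambda$. Let $0<\kappa<1$ and $u=q^{\kappa-1}$. Then
$$
Z^2\,\bigl(1-q^{-1}+q^{\kappa\lambda-1}\bigr)^N\leq\prod_{P\in S}c_P,
\qquad c_P:=\frac{1+|P|^{-1}}{1-u^{\deg P}} .
$$}

{\em Proof.}
The kernel $q^{\kappa\lambda a}$ on $k^N$ is positive semidefinite, and has
eigenvalue $(q-1+q^{\kappa\lambda})^N$ on the constants. So the left side is
at most $\iint\phi(x)\phi(y)q^{\kappa\lambda a(x,y)}$. By (\ref{adm}) this is
at most
$$
J(\phi):=\iint\bigl(\phi(x)\phi(y)\bigr)^{1-\kappa/2}q^{\kappa m(x,y)}
\,dx\,dy .
$$
We show by induction on~$\#S$ that $J(\phi)\leq\prod c_P$ whenever $\phi$ is
admissible with slope~$0$. This is clear for empty~$S$.

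For a function~$F$ at one place, let
$F^*=\sup_{x,y}\sqrt{F(x)F(y)}\,Q^{-m(x,y)}$. Lemma~1 with $G=F$, after
scaling, gives $F\leq F^*Q^{b_p}$ for some~$p$. Lemma~1 and (\ref{bus}) also
give
\begin{equation}\label{star}
F^*G^*\leq\sup_{x,y}F(x)G(y)Q^{-2m(x,y)} .
\end{equation}
Now $J(Q^{b_p})$ is convex as $p$ moves along an edge. At a vertex,
(\ref{bus}) shows that it equals
$$
\iint Q^{\kappa m(x,y)}\,dx\,dy\leq(1+Q^{-1})\sum_{n\geq0}Q^{(\kappa-1)n}=c_P .
$$
Hence $J(F)\leq c_P(F^*)^{2-\kappa}$. The kernel $Q^{\kappa m}$ is a positive
combination of~$1$ and the kernels $1_B(x)1_B(y)$ for discs~$B$. So by
Cauchy-Schwarz,
$$
\iint\bigl(F(x)G(y)\bigr)^{1-\kappa/2}Q^{\kappa m(x,y)}\,dx\,dy
\leq c_P(F^*G^*)^{1-\kappa/2}.
$$
Thus $J(\phi)\leq c_PJ(\phi^*)$, where $\phi^*(x')=\phi(\cdot,x')^*$ is a
function on the remaining places. By (\ref{star}), $\phi^*$ is admissible with
slope~$0$.~~$\Box$

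\vspace*{2ex}

{\large\bf 4. The best local recipes}

In this section $A$ denotes the sum of $\eps_P$ over the auxiliary places. By
Lemmas 1 and~2, removing those places contributes at most~$A$ to $\log_qZ$.

{\bf 4.1 Simple recipes.}
Assume $q\geq25$ and $2/\sqrt q\leq\delta\leq1-1/q$. Put
$s=\min(\frac13,\frac\delta2)$. We claim that if $\beta\geq1-s$ then the
number $\zeta$ of Proposition~1 satisfies
\begin{equation}\label{simple}
\log_q\zeta+(\lambda-1)\theta\leq e_q .
\end{equation}
For $\lambda\leq1$, convexity in~$\lambda$ gives
$\log_q(1+q^{-1-2\lambda})\leq e_q+(1-\lambda)\eps$, and $\eps\leq\theta$.

For $\lambda\geq1$, note that $\delta\geq10/q$, so $\beta\geq\theta+5/q$ and
$\beta(1-4/q)\geq\theta(1+q^{-3})$. Then part~(b) gives
$$
\zeta\leq(1+q^{-3})\Bigl(1-\frac{\theta(1-\beta)}{2\beta}\Bigr)
\leq(1+q^{-3})\,\beta^{\theta/2},
$$
which is (\ref{simple}).

So if $\beta\geq1-s$, removing all places by Lemma~2 gives
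$\Gamma\leq Ne_q+A$. If instead $\beta<1-s$, then $2(\lambda-1)L>s$. Since
$s\delta\geq2/q$, we get $(\lambda-1)\delta\geq\eps$, and (\ref{sing}) gives
$$
\Gamma\leq-(\lambda-1)\delta N+N\eps+A\leq A .
$$
With (\ref{gain}) and (\ref{ext}), this establishes our first result.

{\bf Theorem 1.}
{\em Let $q\geq25$ and $2/\sqrt q\leq d/N\leq1-1/q$. On any curve of genus~$g$
over~$k$, a simple recipe of length~$N$ and designed distance~$d$ has designed
size
$$
\Sigma\leq q^{N-d-g}\,(1+q^{-3})^N\prod_{P\ \rm auxiliary}(1+|P|^{-1}).
$$
Equality is attained for every choice of the simple and auxiliary places.}

{\em Remark.}
For slope~$1$, which is the slope in \cite{X,E2}, the bound holds for all~$d$
and all $q\geq3$. Only Proposition~1(a) is needed, and
$\ell_1(\sqrt q)\leq\ell_1(1)$ once $q\geq3$.

{\bf 4.2 Arbitrary places.}
Now take any local recipe, and assume
\begin{equation}\label{range}
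\min(\delta,\theta)\geq80\gamma L .
\end{equation}
This forces $\gamma L\leq1/160$ and $q>10^6$, and implies the hypotheses
of~\S4.1. Let there be $N_1$ simple places, and put $N'=N-N_1$. The other $N'$
letters lie at no more than $N'$ places. Each of these has degree at least~$2$
or carries at least two letters. We claim that
\begin{equation}\label{claim}
\Gamma\leq N_1e_q-\gamma N'+A .
\end{equation}

Suppose first that $\lambda\leq1+\delta/20L$. Then $\beta\geq1-\delta/10$, so
(\ref{simple}) holds. Remove the simple and auxiliary places, and let $Z'$ be
the integral of the admissible function that remains. It suffices to show that
$$
\Gamma':=\log_qZ'+(\lambda-1)\theta N'\leq-\gamma N'.
$$
If $\lambda\leq1-1/10L$, then (\ref{diam}) gives
$\Gamma'\leq(\eps-\theta/10L)N'\leq-\gamma N'$. Otherwise apply Proposition~2
with $u=1/3$. We have
$1-q^{-1}+q^{\kappa\lambda-1}\geq1-q^{-1}+e^{-1/10}/3>1.3$. Also
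$c_P<1.23^2$ at a rational point, and $c_P<1.23$ at any other place. Therefore
$Z'^{\,2}\leq(1.23/1.3)^{N'}$, and so
\begin{equation}\label{loss}
\log_qZ'\leq-N'/40L .
\end{equation}
Since $(\lambda-1)\theta\leq\delta\theta/20L\leq1/80L$, we again get
$\Gamma'\leq-\gamma N'$.

Suppose next that $\lambda>1+\delta/20L$. The function $\phi$ is also
admissible with slope~$1$. So (\ref{loss}) at slope~$1$, and (\ref{sing}),
give the two bounds
$$
\log_qZ\leq N\eps+A-N'/40L,\qquad \log_qZ\leq N\eps+A-(\lambda-1)N .
$$
Average them with weights $\omega$ and $1-\omega$, where
$\omega=40\gamma L\leq\delta/2$:
$$
\Gamma\leq N\eps+A-\gamma N'-(\lambda-1)(\delta-\omega)N .
$$
Here $(\lambda-1)(\delta-\omega)\geq\delta^2/40L\geq\eps$. This completes the
proof of (\ref{claim}).

{\bf 4.3 Paying for the genus.}
Put $w_P=\deg P/(|P|^{1/2}-1)$, so that $w_P=\gamma$ at a rational point. The
generalized Drinfeld-\vladut\ inequality~\cite{Ts} says that for each~$r$ and
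each $\eta>0$ there is a constant~$B$ such that all curves over~$k$ satisfy
\begin{equation}\label{gDV}
\sum_{\deg P\leq r}w_P\leq(1+\eta)g+B .
\end{equation}
Since $\sum_P\eps_P$ diverges, some cutoff on auxiliary places is needed. We
assume that their degrees are at most~$N$.

Fix a small~$\eta$. By Weil's bound there are at most $(q^n+1+2gq^{n/2})/n$
places of degree~$n$. So for $r$ large, the places of degree above~$r$
contribute at most $\eta g+O(\log N)$ to~$A$. For the others we use
$\eps_P\leq w_P/2$. Applying (\ref{gDV}) twice,
$$
\gamma N_1+A-g\leq\frac{\gamma N_1}2-\frac{1-3\eta}2\,g+O(\log N)
\leq2\eta\gamma N_1+O(\log N).
$$
As $\eta$ is arbitrary, $\gamma N_1+A\leq g+o(N)$. We combine this with
(\ref{gain}) and (\ref{claim}). For the lower bound we use (\ref{ext}) on
modular curves.

{\bf Theorem 2.}
{\em Fix $q$ and $\delta$ satisfying (\ref{range}). Consider local recipes on
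arbitrary curves over~$k$, with length $N\ra\infty$, designed distance
$\delta N$, and auxiliary places of degree at most~$N$. Their designed rates
satisfy
$$
R\leq1-\delta-\frac1{\sqrt q-1}+\log_q\Bigl(1+\frac1{q^3}\Bigr)+o(1).
$$
If $q$ is a square, this bound is attained.}

\vspace*{2ex}

{\large\bf 5. Two ways to widen the method}

{\bf 5.1 Letters that depend on many places.}
Keep the assumption (\ref{range}). Let $\Phi$ be arbitrary, and let
$\#S\leq KN$ with $K\geq1$ fixed. Let $M$ be the number of rational points
in~$S$. We show that
\begin{equation}\label{nonloc}
\Gamma\leq\gamma(M-N)+O(KNL/\delta^2q),
\end{equation}
with an absolute implied constant. For every slope, (\ref{diam}) or
(\ref{sing}) gives $\Gamma\leq KN\eps$. So we may assume $M<N$.

Apply Proposition~2 with $u=2\gamma L/\delta$, noting that
$q^{-1/2}\leq u\leq1/40$. Then $\sum\ln c_P\leq Mu+O(KNu^2)$. If
$\lambda\leq1$, the number $v=q^{\kappa\lambda-1}-q^{-1}$ lies in $[0,u]$, and
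$$
\ln(1+v)\geq v-u^2\geq u-uL(1-\lambda)-2u^2 .
$$
Hence
\begin{equation}\label{nl2}
\log_qZ\leq-\frac\gamma\delta(N-M)+\frac u2(1-\lambda)N+O(KNu^2/L).
\end{equation}
Since $u/2\leq\theta$, this proves (\ref{nonloc}) for $\lambda\leq1$. For
$\lambda>1$, add $\delta$ times (\ref{nl2}) at slope~$1$ to $\theta$ times
(\ref{sing}). The terms in~$\lambda$ cancel from~$\Gamma$, and (\ref{nonloc})
follows. Finally $\gamma M\leq g+o(N)$ by (\ref{gDV}).

{\bf Theorem 3.}
{\em Fix $K\geq1$, and $q,\delta$ satisfying (\ref{range}). Recipes of length
$N\ra\infty$ and designed distance $\delta N$ that use at most $KN$ places,
whether local or not, have designed rate
$$
R\leq1-\delta-\frac1{\sqrt q-1}+O\Bigl(\frac{K\log q}{\delta^2q}\Bigr)+o(1).
$$}

{\bf 5.2 Expurgation.}
Instead of forbidding close pairs, one may try to make them rare and then
delete them. The choices of divisor class in \cite{Vl,NO2} rest on counts of a
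related kind.

Let $\Omega$ now be the line at one rational point. Fix a locally constant
letter map $\chi:\Omega\ra k$, and a probability measure~$\mu$ with locally
constant density. For a coupling~$\pi$ of $\mu$ with itself, write $\EE_\pi$
for expectation, and put
$$
H(\mu)=-\int\log_q\frac{d\mu}{dx}\,d\mu,\qquad
I(\pi)=\int\log_q\frac{d\pi}{d(\mu\times\mu)}\,d\pi .
$$
On a curve with $g\sim\gamma N$, select the sections of degree at most
$\tau N/2$ whose $N$ expansions have frequencies~$\mu$. By (\ref{size}) the
designed rate is $\tau+H(\mu)-\gamma$. Among pairs of such sequences of
expansions, a proportion $q^{-NI(\pi)+o(N)}$ has joint frequencies~$\pi$, and
(\ref{prod}) rules out those with $\EE_\pi m>\tau$. We therefore {\em define}
the designed rate after expurgation as
\begin{equation}\label{ex}
R_{\rm ex}=\min\Bigl(\tau+H(\mu)-\gamma,\
\inf\{I(\pi):\ \EE_\pi a\geq\theta,\ \EE_\pi m\leq\tau\}\Bigr).
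\end{equation}
This is the rate that greedy deletion guarantees if the close pairs not ruled
out occur in their natural proportions.

Fix $\theta\in(0,1)$ and let $q$ be large. Implied constants below depend only
on~$\theta$. We shall construct a coupling with
\begin{equation}\label{want}
\EE_\pi a\geq\theta,\qquad \EE_\pi m+H(\mu)\leq\theta+e_q,\qquad
I(\pi)\leq\theta-\gamma .
\end{equation}

{\em Step 1: independent pairs.}
By (\ref{bus}), $\EE_\pi m+H(\mu)$ is unchanged when we move the root. Move it
towards any disc of level~$1$ with $\mu$-mass above~$\frac12$, until there is
none. Let $\upsilon$ be the uniform probability measure on~$\Omega$. Then
$\Delta=\eps-H(\mu)\geq0$ is the relative entropy of $\mu$ with respect
to~$\upsilon$, and Gibbs's inequality reads
\begin{equation}\label{gibbs}
\int U\,d\mu\leq\Delta+\log_q\int q^U\,d\upsilon .
\end{equation}
Take $U(x)=\frac32\int m(x,y)\,d\mu(y)$. On a disc~$B$ of level~$1$ we have
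$2\mu(B)\leq1$, so convexity gives
$$
q^{U(x)}-1\leq2\int_B\bigl(q^{3m(x,y)/4}-1\bigr)\,d\mu(y).
$$
Hence $\int q^Ud\upsilon\leq1+2\sum_{n\geq1}q^{-n/4}$, and
\begin{equation}\label{energy}
\EE_{\mu\times\mu}m+H(\mu)\leq-\Delta/3+O(q^{-1/4}).
\end{equation}
In particular the left side is at most $O(q^{-1/4})$ for every such measure,
whatever the root.

We also note a consequence of (\ref{gibbs}) with $U=c\,1_W$. If $c>0$ is fixed
and $\mu(W)\geq q^c\upsilon(W)$, then
\begin{equation}\label{heavy}
\mu(W)=O(\Delta).
\end{equation}
The same holds for any pair of probability measures, with $\Delta$ their
relative entropy.

{\em Step 2: a first coupling.}
Let $p_z$ be the probability of the letter~$z$, let $\mu_z$ be $\mu$
conditioned on that letter, and let $H_\chi=-\sum p_z\log_qp_z\leq1$. Put
$$
\sigma=\sum_zp_z\,\mu_z\times\mu_z,\qquad
\pi_0=\theta\sigma+(1-\theta)\,\mu\times\mu .
$$
Then $\EE_{\pi_0}a\geq\theta$, and $I(\pi_0)\leq\theta H_\chi$ by convexity.
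Since $H(\mu)=H_\chi+\sum p_zH(\mu_z)$, applying (\ref{energy}) to $\mu$ and
to each~$\mu_z$ gives
$$
\EE_{\pi_0}m+H(\mu)\leq\theta H_\chi-(1-\theta)\Delta/3+O(q^{-1/4}).
$$
Let $\eta=q^{-1/10}$. If $H_\chi\leq1-\eta^2$, then $\pi_0$ satisfies
(\ref{want}). Otherwise (\ref{heavy}), applied to the letters with
$c=\frac12$, shows that every $p_z$ is $O(\eta^2)$. The density of $\pi_0$
with respect to $\mu\times\mu$ is $1-\theta+\theta a(x,y)/p_{\chi(x)}$, so
\begin{equation}\label{I0}
I(\pi_0)=\theta H_\chi+\theta\log_q\theta+(1-\theta)\log_q(1-\theta)+O(\eta^2)
\leq\theta-c'/L
\end{equation}
for some $c'=c'(\theta)>0$. If now $\Delta\geq\eta^2$, then $\pi_0$ again
satisfies (\ref{want}).

So assume $\Delta<\eta^2$. By (\ref{heavy}), each disc of level~$1$ has mass
$O(\eta^2)$, and so does the union of the discs of level~$2$ with mass above
$q^{-8/5}$. The letters with $p_z<q^{-7/5}$ have total mass at most
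$q^{-2/5}$. For any $x$ outside these two exceptional sets, the conditional
$\sigma$-probability that $m(x,y)\geq2$ is at most $q^{-8/5}/q^{-7/5}=\eta^2$.
Thus
\begin{equation}\label{rare}
\sigma\{m\geq2\}=O(\eta^2),\qquad(\mu\times\mu)\{m\geq1\}=O(\eta^2).
\end{equation}

{\em Step 3: agreement without contact.}
Call a measure on~$\Omega$ {\em balanced}\/ if no disc of level~$1$ has more
than half its mass. A balanced measure has a symmetric coupling with itself
supported on $\{m=0\}$. To see this, lay out the discs as arcs of a circle in
proportion to their masses, and pair antipodal points. This assigns a mass to
each pair of distinct discs, on which we use a multiple of the product
measure.

If $\mu_z$ is balanced, couple $p_z\mu_z$ with itself in this way, and put
$w=\frac12$ on $\chi^{-1}(z)$. Otherwise one disc~$B_z$ of level~$1$ has more
than half of~$\mu_z$. Scale down the part of $p_z\mu_z$ in~$B_z$ until the
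measure is balanced, and couple the result. In this case define $w$ on
$\chi^{-1}(z)$ to be $0$ inside~$B_z$ and $1$ outside. Summing over~$z$ gives
a symmetric measure~$\rho$ on $\{a=1,\ m=0\}$, with marginals at most~$\mu$
and mass $2\int w\,d\mu$.

If every letter has a disc~$B_z$, then $w=1$ on a whole disc of level~$1$. If
not, then $w\geq\frac12$ on two such discs. In both cases
$\int q^{-2w}dx\leq1+q^{-3}$. So (\ref{gibbs}) with $U=-2w$ shows that $\rho$
has mass at least $H(\mu)-e_q$. Scale it down to have mass exactly
$$
r=\max(0,H(\mu)-e_q)\leq\eps .
$$

{\em Step 4: repairing $\pi_0$.}
Write the marginal of~$\rho$ as $(1-\psi)\mu$, with $0\leq\psi\leq1$. Put
$$
\sigma'=\psi(x)\psi(y)\,1_{m\leq1}\,\sigma,\qquad
\sigma''=\psi(x)\psi(y)\,1_{m=0}\,(\mu\times\mu).
$$
Both have marginals at most $\psi\mu$, and mass $1-O(\eta^2)$ by (\ref{rare}).
Choose $t=\theta+O(\eta^2)$ so that $t\sigma'$ has mass $\theta-r$. The
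marginal of the symmetric measure
$$
\rho+t\sigma'+(1-t-\eta)\sigma''
$$
falls short of~$\mu$ by a measure that lies between $\eta\psi\mu$ and~$\mu$
and has mass $O(\eta)$. This remainder is balanced, because each disc of
level~$1$ has $\mu$-mass $O(\eta^2)$. Adding a coupling of the remainder on
$\{m=0\}$, we obtain a coupling~$\pi$ of $\mu$ with itself. It has
$\EE_\pi a\geq\theta$ and $\EE_\pi m\leq\theta-r$, which gives the first two
parts of (\ref{want}).

For the third, divide $\Omega$ into at most $2q^3$ cells according to the
letter and the disc of level~$2$. The densities of $\pi$ and $\pi_0$ with
respect to $\mu\times\mu$ depend only on the pair of cells, and the two
measures are at total variation distance $O(\eta)$. By the continuity of
entropy \cite[Lemma~2.7]{CK},
$$
|I(\pi)-I(\pi_0)|=O\bigl(\eta\log_q(q^6/\eta)\bigr)=O(\eta).
$$
With (\ref{I0}), this gives $I(\pi)\leq\theta-\gamma$.

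Now suppose the first term of (\ref{ex}) exceeds $\theta-\gamma+e_q$. Then the
coupling (\ref{want}) has $\EE_\pi m\leq\tau$, so the second term is at most
$\theta-\gamma$. This gives our last result.

{\bf Theorem 4.}
{\em For each $\delta\in(0,1)$ there is a $q_1$ such that, for all $q\geq q_1$
and all $\chi$, $\mu$ and~$\tau$,
$$
R_{\rm ex}\leq1-\delta-\frac1{\sqrt q-1}+\log_q\Bigl(1+\frac1{q^3}\Bigr).
$$}

For recipes that are not local and use $O(N)$ places, the best gain over
(\ref{TVZ}) lies between $e_q$ and $O(q^{-1}\log q)$. Lemma~2 does not apply
to them, because a place can no longer be removed together with its letters.
Is $e_q$ still the optimum?

\end{document}
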